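\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mypar}[1]{\medskip\noindent{\bfseries #1.}~}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\tTheta}{\widetilde{\Theta}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}

\title{Degeneracy Coloring via Two Choices:\\ Tight Bounds in the Streaming and Query Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
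\maketitle

\begin{abstract}
We determine, up to logarithmic factors, the cost of coloring an $n$-vertex graph of degeneracy $\kappa$ with $\kappa+\lambda$ colors in two models of sublinear computation. For $1\le\lambda\le\kappa$, one pass over a dynamic edge stream and $O(n\kappa\lambda^{-1}\log^2 n)$ bits of space suffice, as do $O(\min\{n\kappa,\,n^2\lambda^{-1}\log n\})$ queries in the general graph query model. In particular, the space needed for $(1+\eps)\kappa$ colors drops from $\tO(n/\eps^2)$, due to Bera, Chakrabarti, and Ghosh, to $\tO(n/\eps)$. The algorithms rest on a partition theorem in which each vertex chooses between two random blocks of colors. Their post-processing takes exponential time.

We prove matching lower bounds of $\Omega(n\kappa/\lambda)$ bits and $\Omega(\min\{n\kappa,\,n^2/\lambda\})$ queries, even when $\kappa$ is known and the stream has no deletions. The earlier bound in both models was $\Omega(n^2/\lambda^2)$, for $\kappa=\Theta(n)$. It follows that semi-streaming space suffices exactly when $\lambda\ge\kappa/\polylog n$, which answers a question of the same authors.
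\end{abstract}

\section{Introduction}

A proper coloring of a graph gives different colors to the two ends of every edge. Minimizing the number of colors is intractable, so algorithms usually aim for the number that a greedy procedure guarantees. The best known such target is $\Delta+1$, where $\Delta$ is the maximum degree. Assadi, Chen, and Khanna~\cite{ACK19} showed that it can be met while storing, or even reading, only a small part of a dense input.

A more demanding target comes from the \emph{degeneracy} $\kappa$, the largest minimum degree of a subgraph. Greedy coloring in a suitable order uses at most $\kappa+1$ colors, and $\kappa$ can be far smaller than $\Delta$. Bera, Chakrabarti, and Ghosh~\cite{BCG20} studied this target in sublinear models. Their main algorithm finds a $(1+O(\eps))\kappa$-coloring in one pass over a dynamic stream, using $O(\eps^{-2}n\log^4 n)$ bits. For $\kappa+\lambda$ colors this is $\tO(n\kappa^2/\lambda^2)$ space.\footnote{The notations $\tO(\cdot)$ and $\tTheta(\cdot)$ suppress powers of $\log n$. \emph{Semi-streaming} means $\tO(n)$ bits of space.} They also proved that $\Omega(n^2/\lambda^2)$ bits are needed on graphs with $\kappa=\Theta(n)$. Hence a semi-streaming algorithm can achieve $\kappa+o(\kappa)$ colors but not $\kappa+O(\kappa^{1/2-\gamma})$ for any $\gamma>0$, and they asked whether this gap can be narrowed.

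In this work we close the gap and find the whole tradeoff between colors and space. Neither of the earlier bounds is tight. For example, when $\kappa=\Theta(n)$ and $\lambda=\sqrt n$, they allow any space complexity between $n$ and $n^2$; the answer is $\tTheta(n^{3/2})$.

\subsection{Our Results and Techniques}

We give algorithms and lower bounds in two models. Table~\ref{table:results} compares them with earlier work.

\begin{table}[hbt]
\centering\small
\begin{tabular}{cccc c}
\toprule
\bf Model & \bf Colors & \bf Upper Bound & \bf Lower Bound & \bf Source\\
\midrule
Streaming & $\kappa+\lambda$ & $\tO(\min\{n\kappa,\,n\kappa^2/\lambda^2\})$ & $\Omega(n^2/\lambda^2)^\star$ & \cite{BCG20}\\
(bits) & $\kappa+\lambda$ & $O(n\kappa\lambda^{-1}\log^2 n)$ & $\Omega(n\kappa/\lambda)$ & this paper\\
\cmidrule{2-5}
 & $(1+\eps)\kappa$ & $O(\eps^{-2}n\log^4 n)$ & $\Omega(\eps^{-2})$ & \cite{BCG20}\\
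 & $(1+\eps)\kappa$ & $O(\eps^{-1}n\log^3 n)$ & $\Omega(\eps^{-1}n)$ & this paper\\
\midrule
Query & $\kappa+\lambda$ & & $\Omega(n^2/\lambda^2)^\star$ & \cite{BCG20}\\
 & $\kappa+\lambda$ & $O(\min\{n\kappa,\,n^2\lambda^{-1}\log n\})$ & $\Omega(\min\{n\kappa,\,n^2/\lambda\})$ & this paper\\
\cmidrule{2-5}
 & $(1+\eps)\kappa$ & $O(\eps^{-2}n^{3/2}\log n)$ & $\Omega(n^{3/2})$ & \cite{BCG20,ACK19}\\
 & $(1+\eps)\kappa$ & $O(\eps^{-1/2}n^{3/2}\sqrt{\log n})$ & $\Omega(\eps^{-1/2}n^{3/2})$ & this paper\\
\bottomrule
\end{tabular}
\caption{One-pass space and query complexity, for $1\le\lambda\le\kappa\le n/100$ and $1/n\le\eps\le1$. The theorems cover wider ranges. Bounds marked ($\star$) were proved for $\kappa=\Theta(n)$. Here $(1+\eps)\kappa$ abbreviates $\max\{\kappa+1,(1+\eps)\kappa\}$. The algorithms of~\cite{BCG20} run in polynomial time and ours do not.}
\label{table:results}
\end{table}

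\mypar{Algorithms}
The algorithms of~\cite{BCG20} send each vertex to one of $\ell$ blocks at random, keep the edges inside blocks, and give each block its own palette. About $1/\ell$ of the edges are kept. Because of random fluctuations, their analysis charges each block about $\kappa/\ell+\sqrt{(\kappa/\ell)\log n}$ colors. The square root is the source of the factor $\eps^{-2}$.

We let each vertex draw \emph{two} random blocks and postpone the choice between them until the input has been seen. This only quadruples the number of edges kept. Our Two-Choice Theorem (Theorem~\ref{thm:two}) says that the choices can be made so that each block needs only $\kappa/\ell+O(\log n)$ colors. We can therefore take $\ell\approx\lambda/\log n$, which leads to the streaming and query algorithms of Theorems~\ref{thm:stream-ub} and~\ref{thm:query-ub}.

The proof considers greedy coloring in which each vertex takes a uniformly random free color. This process treats all colors alike, so the free colors of every vertex are spread almost evenly over the blocks. As long as they are, a suitably biased choice between two random blocks reproduces the uniform distribution on the free colors \emph{exactly}. The symmetry is thus never broken, and no error accumulates.

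\mypar{Lower Bounds}
The streaming lower bound of~\cite{BCG20} replaces each vertex of a gadget by $\lambda$ copies, so one hidden bit takes up $\lambda^2$ edges. We enlarge only one side of the gadget, so a bit takes up $O(\lambda)$ edges. We then test $10\lambda$ bits at once, and show that $\lambda$ spare colors can conceal only a tenth of them (Theorem~\ref{thm:stream-lb}). For queries, a clique confines most vertices to $\lambda+1$ colors, and these vertices hide a random perfect matching (Theorem~\ref{thm:query-lb}).

\mypar{What Remains Open}
Our algorithms finish with an exhaustive search. It fits within the stated space, but it takes exponential time. We can replace it by a fast procedure if a degeneracy ordering is supplied after the input has been read (Proposition~\ref{prop:fast}). Without such an ordering, we do not know whether $\tO(n/\eps)$ space is achievable in polynomial time. Our upper and lower bounds also differ by logarithmic factors.

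\subsection{Related Work and Comparisons}

\mypar{Streaming and Query Models}
The closest earlier work is~\cite{BCG20}, and we know of no later improvement to its one-pass tradeoff. Recent papers use its results as the reference point for degeneracy coloring~\cite{Das26,GJ26}. The degeneracy itself can be approximated to a factor $1+\eps$ in $\tO(n/\eps^2)$ space~\cite{FT16}, while computing it exactly in semi-streaming space takes polynomially many passes~\cite{AGLMM24}. Our algorithms do not estimate it. In terms of the maximum degree, semi-streaming algorithms are known for $\Delta+1$ colors~\cite{ACK19,AY25} and, under suitable hypotheses, for $\Delta$ and $\Delta-1$ colors~\cite{AKM23,FH26}.

\mypar{Palette Sparsification}
Following~\cite{ACK19}, many algorithms sample a list of independent random colors for each vertex and keep the edges whose ends have intersecting lists. Alon and Assadi~\cite{AA20} showed that this works for $(1+\eps)\kappa$ colors. However, the lists must in general have size $r=\Omega(1/\eps)$~\cite{BCG20}. Two such lists meet with probability about $r^2/\kappa$, so this route also costs $\eps^{-2}$. Our two blocks form a list of size $r=O(\eps^{-1}\log n)$ whose colors are strongly correlated. Two such lists meet with probability only $O(r/\kappa)$.

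\mypar{The Two-Choice Technique}
The benefit of two random choices in load balancing was shown by Azar, Broder, Karlin, and Upfal~\cite{ABKU99}. The biased rule that we use is the \textsc{ModulatedGreedy} rule of Bansal and Kuszmaul~\cite{BK22} for balls and bins with deletions. They analyze it by coupling it with a symmetric ``stone game,'' which in our language is random greedy coloring of an interval graph. Our contribution here is to see that the coupling extends to every graph, although the number of free colors is then random, and that it yields an optimal sparsifier for coloring.

\mypar{Lower Bound Gadgets}
We borrow three devices from~\cite{BCG20}: a large clique that uses up most of the palette, the encoding of a bit together with its complement so as to fix the degeneracy, and the join of a clique with a large sparse set. Hiding a matching behind many uninformative neighbors follows the $\Omega(n^{3/2})$ query bound of~\cite{ACK19}.

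\section{Preliminaries}

The input graph $G$ is simple and has vertex set $V=[n]=\{1,\dots,n\}$, $m$ edges, and degeneracy $\kappa$. We write $\log$ for the binary logarithm and, throughout, put
\[
\tau=\lceil 60\ln n\rceil .
\]
``With high probability'' (w.h.p.) means with probability $1-O(n^{-2})$. A \emph{$k$-ordering} of $G$ lists the vertices as $v_1,\dots,v_n$ so that each has at most $k$ neighbors earlier in the list. The following is standard~\cite{MB83}.

\begin{fact}\label{fact:degen}
The degeneracy $\kappa$ is the least $k$ for which $G$ has a $k$-ordering. Consequently $m\le\kappa n$, the graph is $(\kappa+1)$-colorable, and no clique has more than $\kappa+1$ vertices. \qed
\end{fact}

We use two forms of the Chernoff bound. They apply to sampling without replacement by a theorem of Hoeffding~\cite{Hoe63}.

\begin{fact}\label{fact:chernoff}
Let $X$ be a sum of independent indicator variables or a hypergeometric variable. If $\EE X\le\mu$, then $\Pr[X\ge2\mu]\le e^{-\mu/3}$. If $\EE X=\mu$, then $\Pr[|X-\mu|>\mu/2]\le2e^{-\mu/12}$. \qed
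\end{fact}

The next fact follows from the convexity of $x(x-1)/2$.

\begin{fact}\label{fact:mono}
If $w\ge2q$ vertices are given at most $q$ colors, then at least $\frac w2(\frac wq-1)\ge w^2/(4q)$ pairs of them are monochromatic. \qed
\end{fact}

A \emph{dynamic stream} is a sequence of $\poly(n)$ edge insertions and deletions, fixed in advance. The edges of $G$ are the pairs whose final multiplicity is nonzero. An \emph{insertion-only} stream lists each edge once. An algorithm with $S$ bits of space has at most $2^S$ memory states and computes its output from the final state. Our lower bounds allow it free access to a random string, while our algorithms pay for the random bits they store.

In the \emph{general graph query model}, a pair query asks whether two vertices are adjacent. A neighbor query asks for the $j$th entry of the adjacency list of a vertex, and is told if there is no such entry.

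\section{A Two-Choice Framework for Coloring}\label{sec:framework}

Both of our algorithms have two phases. The first collects a sparse subgraph, selected by random choices that do not depend on the input. The second colors $G$ by looking only at that subgraph.

\subsection{The Two-Choice Theorem and its Application}\label{sec:generic}

Fix an integer $\ell\in[n]$. We use palettes of the form $[\ell]\times[b]$ and call $\{i\}\times[b]$ the $i$th \emph{block}. Each vertex $v$ draws $h_1(v)$ and $h_2(v)$ uniformly from $[\ell]$, all draws being independent. Put $L(v)=\{h_1(v),h_2(v)\}$.

\begin{definition}
A coloring $\phi\colon V\to[\ell]\times[b]$ is \emph{compatible} if every $\phi(v)$ lies in a block indexed by $L(v)$. Two distinct vertices $u,v$ \emph{conflict} if $L(u)\cap L(v)\ne\varnothing$. The \emph{conflict graph} $H$ consists of the edges of $G$ whose ends conflict.
\end{definition}

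\begin{theorem}[Two-Choice Theorem]\label{thm:two}
With probability at least $1-3n^{-3}$, all of the following hold.
\begin{enumerate}[label=(\roman*)]
\item\label{two:color} $G$ has a compatible proper coloring with $b=\lceil\kappa/\ell\rceil+\tau$.
\item\label{two:edges} $H$ has at most $8m/\ell+2n\tau$ edges.
\item\label{two:pairs} At most $4n^2/\ell+2n\tau$ pairs of vertices conflict.
\end{enumerate}
\end{theorem}

Vertices that do not conflict get different colors in every compatible coloring. So a compatible coloring is proper for $G$ if and only if it is proper for $H$. This gives a \emph{generic algorithm}: collect $H$, try $b=1,2,\dots,n$ in turn, and output the first compatible proper coloring of $H$ found by exhaustive search. The search needs $O(n\log n)$ bits in addition to $H$, and it does not need to know $\kappa$.

If $\ell=1$, the generic algorithm finds an optimal coloring. For any $\ell$, part~\ref{two:color} bounds its palette by $\ell(\lceil\kappa/\ell\rceil+\tau)$. Thus the number of colors is at most
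\begin{equation}\label{eq:colors}
\kappa+1\quad\text{if }\ell=1,\qquad\text{and}\qquad \kappa+\ell(\tau+1)\quad\text{in general.}
\end{equation}
In particular, for an integer $\lambda\in[n]$ we obtain at most $\kappa+\lambda$ colors by taking
\begin{equation}\label{eq:ell}
\ell=\max\Bigl\{1,\Bigl\lfloor\frac{\lambda}{\tau+1}\Bigr\rfloor\Bigr\}\ \ge\ \frac{\lambda}{2(\tau+1)} .
\end{equation}

\subsection{Proof of the Two-Choice Theorem}

Fix a $k$-ordering $v_1,\dots,v_n$ and let $b=\lceil k/\ell\rceil+\tau$. The theorem needs only $k=\kappa$, but we shall reuse the general case. Suppose $v_1,\dots,v_{t-1}$ have been colored from $[\ell]\times[b]$. Let $F_t$ be the set of \emph{free} colors of $v_t$, those used by none of its earlier neighbors. Whatever the earlier colors are,
\begin{equation}\label{eq:free}
|F_t|\ge\ell b-k\ge\ell\tau .
\end{equation}
The \emph{random greedy process} gives $v_t$ a uniformly random color from $F_t$, for $t=1,\dots,n$.

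For a nonempty set $F$ of colors, write $f_i$ for the number of its colors in block $i$, and $\mu=|F|/\ell$ for the average of these numbers. Call $F$ \emph{balanced} if $\mu/2\le f_i\le3\mu/2$ for every $i\in[\ell]$.

\begin{lemma}\label{lem:balanced}
In the random greedy process, all of $F_1,\dots,F_n$ are balanced with probability at least $1-2n^{-3}$.
\end{lemma}
\begin{proof}
The process outputs a given proper coloring with probability $\prod_t|F_t|^{-1}$. This product is unchanged when the colors are renamed by any permutation of $[\ell]\times[b]$. Hence the distribution of each $F_t$ is invariant under all such permutations. So, conditioned on its size, $F_t$ is a uniformly random subset of the palette.

Under this conditioning each $f_i$ is hypergeometric with mean $\mu$, and $\mu\ge\tau$ by~\eqref{eq:free}. By Fact~\ref{fact:chernoff}, $\Pr[|f_i-\mu|>\mu/2]\le2e^{-\tau/12}\le2n^{-5}$. Take a union bound over the at most $n^2$ pairs $(t,i)$.
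\end{proof}

The next lemma is the rule of Bansal and Kuszmaul~\cite{BK22}, restated for colors.

\begin{lemma}\label{lem:rule}
Let $F$ be balanced, and let $i,j$ be independent and uniform in $[\ell]$. Select block $i$ with probability
\[
\frac12+\frac{f_i-f_j}{2\mu},
\]
and block $j$ otherwise. Then pick a uniformly random color of $F$ in the selected block. The result is uniformly distributed on $F$.
\end{lemma}
\begin{proof}
Balance gives $|f_i-f_j|\le\mu$ and $f_i,f_j>0$, so the rule is well defined. It is symmetric in the two draws. Therefore block $a$ is selected with probability
\[
\frac{2}{\ell^2}\sum_{j\in[\ell]}\Bigl(\frac12+\frac{f_a-f_j}{2\mu}\Bigr)
=\frac{2}{\ell^2}\Bigl(\frac\ell2+\frac{\ell f_a-\ell\mu}{2\mu}\Bigr)
=\frac{f_a}{|F|}.
\]
Each of the $f_a$ colors of $F$ in that block is then picked with probability $1/|F|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
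Take $k=\kappa$ and color $v_1,\dots,v_n$ as follows. If $F_t$ is balanced, color $v_t$ by the rule of Lemma~\ref{lem:rule} with $(i,j)=(h_1(v_t),h_2(v_t))$. Otherwise ignore these draws and pick a uniformly random color from $F_t$.

The draws of $v_t$ are independent of everything that determines the earlier colors. So in both cases, conditioned on the earlier colors, the color of $v_t$ is uniform on $F_t$. The resulting coloring therefore has exactly the distribution of the random greedy process. By Lemma~\ref{lem:balanced}, with probability at least $1-2n^{-3}$ the second case never occurs, and then the coloring is compatible. This proves~\ref{two:color}.

For~\ref{two:edges}, let $v$ have $d$ earlier neighbors, and condition on $L(v)$. These neighbors conflict with $v$ independently, each with probability at most $4/\ell$. Apply Fact~\ref{fact:chernoff} with $\mu=4d/\ell+\tau$. Except with probability $e^{-\tau/3}\le n^{-20}$, at most $8d/\ell+2\tau$ of them conflict with $v$. Summing over $v$ proves~\ref{two:edges}. The same argument for the complete graph proves~\ref{two:pairs}. The total failure probability is at most $2n^{-3}+2n^{-19}\le3n^{-3}$.
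\end{proof}

\subsection{Fast Post-Processing from an Ordering}

The proof above uses two things that $H$ does not reveal: the ordering and the averages $\mu$. The averages can be dispensed with by drawing more blocks.

\begin{proposition}\label{prop:fast}
Let $L(v)$ consist of $\tau+1$ independent uniform draws $h_0(v),\dots,h_\tau(v)$, and define $H$ accordingly. W.h.p., $H$ has $O(m\ell^{-1}\log^2n+n\log n)$ edges. Given $H$, the draws, and a $k$-ordering of $G$ that is independent of the draws, one can w.h.p.\ find a proper coloring with at most $k+\ell(\tau+1)$ colors in time $\tO(|E(H)|+n+nk/\ell)$.
\end{proposition}
\begin{proof}
The size bound follows as before, since two vertices conflict with probability at most $(\tau+1)^2/\ell$.

Color the vertices in order, with $b=\lceil k/\ell\rceil+\tau$. For $i\in L(v_t)$, the free colors of $v_t$ in block $i$ can be read off $H$, because any neighbor colored in that block conflicts with $v_t$. Put $D=3f_{h_0(v_t)}$. Try the blocks $i=h_1(v_t),\dots,h_\tau(v_t)$ in turn, accepting each with probability $f_i/D$, and pick a uniform free color in the first accepted block. Fail if some $f_i/D$ is not a probability or no block is accepted. This takes the stated time.

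Suppose $F_t$ is balanced, and condition on $h_0(v_t)$. Then $f_i\le3\mu/2\le D\le9\mu/2$ for all $i$. One trial returns each free color with the same probability $1/(\ell D)$, and it succeeds with probability $\mu/D\ge2/9$. Consider the process that follows the algorithm but picks uniformly from $F_t$ whenever $F_t$ is unbalanced or all trials are rejected. It has the distribution of the random greedy process. By Lemma~\ref{lem:balanced}, it departs from the algorithm with probability at most $2n^{-3}+n(7/9)^\tau=O(n^{-3})$.
\end{proof}

\section{Sublinear Algorithms for Coloring}

To run the generic algorithm in a given model, we only have to collect the conflict graph.

\subsection{Data Streaming}

In a dynamic stream, the conflict graph may be large at intermediate times. As in~\cite{ACK19,BCG20}, we handle this with a linear sketch. We include a standard construction for completeness.

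\begin{fact}[Sparse recovery]\label{fact:sparse}
Let $x\in\mathbb Z^N$, with $N\le n^2$, be built by $\poly(n)$ updates of $\pm1$ to its entries. For every $s\ge1$ there is a sketch of $O(s\log n)$ bits with the following guarantee. It returns $x$ if $x$ has at most $s$ nonzero entries. Otherwise it reports failure with probability at least $1-n^{-3}$.
\end{fact}
\begin{proof}
Work modulo a prime $P=\poly(n)$ that exceeds $n^5$ and twice the number of updates. Maintain $\sum_{e\in[N]}x_ee^j$ for $0\le j<2s$, and $\sum_ex_ez^e$ for a random residue $z$. Any $2s$ or fewer columns of the Vandermonde matrix $(e^j)$ are independent. So at most one $s$-sparse vector $x'$ has the same $2s$ power sums as $x$, and it can be found by exhaustive search in the same space. Return $x'$ if it exists and also matches the last sum. A vector $x'\ne x$ matches with probability at most $N/P\le n^{-3}$.
\end{proof}

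\begin{algorithm}[hbt]
\caption{One-Pass Coloring with Two Choices}\label{alg:stream}
\begin{algorithmic}[1]
\Procedure{TwoChoice}{number of blocks $\ell$, capacity $s$}
\State draw and store $h_1(v),h_2(v)\in[\ell]$ for every vertex $v$
\State start an empty sparse recovery sketch with parameter $s$, indexed by vertex pairs
\For{each update to a pair $\{u,v\}$}
  \If{$u$ and $v$ conflict} pass the update to the sketch \EndIf
\EndFor
\If{the sketch reports failure} \textbf{abort} \EndIf
\State read $H$ from the sketch and run the generic algorithm of Section~\ref{sec:generic}
\EndProcedure
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:stream} uses $O((n+s)\log n)$ bits, including its post-processing.

\begin{theorem}\label{thm:stream-ub}
There are one-pass algorithms for dynamic streams that w.h.p.\ output a proper coloring with the following guarantees.
\begin{enumerate}[label=(\roman*)]
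\item Given integers $1\le\lambda\le k\le n$ with $\kappa\le k$, the algorithm uses at most $\kappa+\lambda$ colors and $O(nk\lambda^{-1}\log^2n)$ bits of space.
\item Given $\eps\in(0,1]$ and no information about $\kappa$, the algorithm uses at most $\max\{\kappa+1,(1+\eps)\kappa\}$ colors and $O(\eps^{-1}n\log^3n)$ bits of space.
\end{enumerate}
\end{theorem}
\begin{proof}
For (i), take $\ell$ as in~\eqref{eq:ell} and $s=\lceil8nk/\ell+2n\tau\rceil=O(nk\lambda^{-1}\log n)$. Since $m\le nk$, Theorem~\ref{thm:two} shows that w.h.p.\ $H$ is recovered and at most $\kappa+\lambda$ colors are used.

For (ii), put $s=\lceil18n(\tau+1)/\eps\rceil$. Run Algorithm~\ref{alg:stream} in parallel for every power of two $\ell\in[n]$, and output the coloring from the smallest $\ell$ that does not abort. The space bound is immediate. W.h.p., the conclusions of Theorem~\ref{thm:two} and Fact~\ref{fact:sparse} hold in all $O(\log n)$ runs; assume that they do.

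Let $\ell^\star$ be the least of $1,2,4,\dots$ that is at least $\eps\kappa/(2(\tau+1))$. Then either $\ell^\star=1$ or $\ell^\star(\tau+1)<\eps\kappa$. In particular, $\ell^\star\le n$. The conflict graph of this run has at most
\[
8n\kappa/\ell^\star+2n\tau\ \le\ 16n(\tau+1)/\eps+2n\tau\ \le\ s
\]
edges, so the run does not abort. The output thus comes from some $\ell\le\ell^\star$. By~\eqref{eq:colors}, it has at most $\kappa+1$ colors if $\ell=1$, and at most $\kappa+\ell^\star(\tau+1)<(1+\eps)\kappa$ colors otherwise.
\end{proof}

\subsection{Query Model}

Here we either read the whole graph or query the conflicting pairs, whichever is cheaper. Neither algorithm below needs to know $\kappa$.

\begin{theorem}\label{thm:query-ub}
There are query algorithms that w.h.p.\ output a proper coloring with the following guarantees.
\begin{enumerate}[label=(\roman*)]
\item Given $\lambda\in[n]$, the algorithm uses at most $\kappa+\lambda$ colors and $O(\min\{m+n,\,n^2\lambda^{-1}\log n\})$ queries. Recall that $m\le n\kappa$.
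\item Given $\eps\in(0,1]$, the algorithm uses at most $\max\{\kappa+1,(1+\eps)\kappa\}$ colors and $O(\eps^{-1/2}n^{3/2}\sqrt{\log n})$ queries.
\end{enumerate}
\end{theorem}
\begin{proof}
Reading all adjacency lists takes at most $2m+n$ queries and yields a $(\kappa+1)$-coloring.

For (i), take $\ell$ as in~\eqref{eq:ell} and $T=\lceil4n^2/\ell+2n\tau\rceil=O(n^2\lambda^{-1}\log n)$. Read adjacency lists for up to $T$ queries. If this does not finish, then $2m+n>T$. In that case make the random draws, abort if more than $T$ pairs conflict, and otherwise query all conflicting pairs. This reveals $H$, and we run the generic algorithm. The total is at most $2\min\{2m+n,T\}$ queries, and correctness follows from Theorem~\ref{thm:two}.

For (ii), put $k=\lceil\sqrt{\eps^{-1}n\log n}\,\rceil$ and read adjacency lists for up to $2nk+n$ queries. If this does not finish, then $m>nk$, so $\kappa>k$. Now apply (i) with $\lambda=\max\{1,\lfloor\eps k\rfloor\}$, which lies between $\eps k/2$ and $\max\{1,\eps\kappa\}$. The total is $O(nk+n^2\log n/(\eps k))$ queries, as required.
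\end{proof}

\section{Lower Bounds}

We now show that these tradeoffs are optimal up to logarithmic factors. Every hard instance below has degeneracy exactly $\kappa$, so the bounds hold for algorithms that are told $\kappa$ in advance.

\subsection{Streaming Lower Bounds}

We reduce from the \textsc{index} problem. Alice holds a uniformly random $x\in\{0,1\}^N$, Bob holds an independent uniformly random $i\in[N]$, and Bob must guess $x_i$ after one message from Alice. We need the following well-known bound (see~\cite{Abl96}).

\begin{fact}\label{fact:index}
A public-coin protocol for \textsc{index} that succeeds with probability at least $0.6$ sends $\Omega(N)$ bits.
\end{fact}
\begin{proof}
Condition on the public coins, and let $\Pi$ be the message. Since the bits of $x$ are independent, $I(x;\Pi)\ge\sum_iI(x_i;\Pi)$. By Fano's inequality and concavity, the sum averages at least $(1-H_2(0.4))N$ over the coins, where $H_2$ is the binary entropy function.
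\end{proof}

Our gadget covers the range $\lambda\le\kappa/100$ and $\kappa\le n/2$. Put
\[
t=10\lambda,\qquad p=\lfloor n/8\rfloor,\qquad g=\lfloor\kappa/(2t)\rfloor .
\]
In this range $n\ge200$, so $p\ge n/10\ge t$. Also $g\ge\kappa/(4t)$.

\begin{definition}\label{def:gadget}
Let $x\in\{0,1\}^{p\times g}$, let $Y\subseteq[p]$ with $|Y|=t$, and let $z\in[g]$. The graph $G(x,Y,z)$ has \emph{row vertices} $r_i,\bar r_i$ for $i\in[p]$, disjoint \emph{bundles} $B_1,\dots,B_g$ of $t$ vertices each, and a set $C$ of $\kappa+1-2t$ further vertices. These are at most $n/4+\kappa/2+\kappa\le n$ vertices, and we add isolated vertices to reach $n$. Put $R=\{r_i,\bar r_i:i\in Y\}$. There are two kinds of edges.
\begin{itemize}
\item \emph{Alice's edges} join all of $B_j$ to $r_i$ if $x_{ij}=1$, and to $\bar r_i$ if $x_{ij}=0$, for every $(i,j)\in[p]\times[g]$.
\item \emph{Bob's edges} make $C\cup R$ a clique and make $C\cup B_z$ a clique.
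\end{itemize}
\end{definition}

None of Bob's edges joins a row vertex to a bundle, so no edge is of both kinds.

\begin{lemma}\label{lem:gadget}
The graph $G(x,Y,z)$ has degeneracy exactly $\kappa$. Given a proper coloring of it with at most $\kappa+\lambda$ colors, guess that $x_{iz}=0$ if the color of $r_i$ appears on $B_z$, and that $x_{iz}=1$ otherwise. This guess is wrong for at most $\lambda-1$ indices $i\in Y$.
\end{lemma}
\begin{proof}
Exactly $t$ vertices of $R$ are joined to all of $B_z$; call this set $R_1$. The set $R_0=R\setminus R_1$ has no edges to $B_z$. The set $K=C\cup R_1\cup B_z$ is a clique on $\kappa+1$ vertices, so the degeneracy is at least $\kappa$.

List first $K$, then $R_0$, then the other bundles, then the other row vertices, and finally the isolated vertices. A vertex of $K$ has at most $\kappa$ earlier neighbors. So does a vertex of $R_0$, because its earlier neighbors lie in $C\cup R$, a set of size $\kappa+1$ that contains it. A vertex of another bundle has $t\le\kappa$ earlier neighbors, all in $R$. Any other row vertex has degree at most $gt\le\kappa$. Hence this is a $\kappa$-ordering.

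Now let $i\in Y$. If $x_{iz}=1$, then $r_i$ is adjacent to all of $B_z$, and the guess is right. If $x_{iz}=0$, then $r_i\in R_0$. At most $\lambda-1$ colors are absent from $K$, and $R_0$ is a clique. So all but at most $\lambda-1$ vertices of $R_0$ repeat a color of $K$. Since they are adjacent to all of $C\cup R_1$, the repeated color appears on $B_z$, and the guess is right for them.
\end{proof}

\begin{theorem}\label{thm:stream-lb}
Let $\kappa,\lambda$ be positive integers with $\kappa+\lambda\le n/2$. Suppose a one-pass algorithm, on every insertion-only stream of an $n$-vertex graph of degeneracy $\kappa$, outputs a proper $(\kappa+\lambda)$-coloring with probability at least $2/3$. Then it uses $\Omega(n\kappa/\lambda)$ bits of space.
\end{theorem}
\begin{proof}
Let the algorithm use $S$ bits.

\emph{Case 1: $\lambda\le\kappa/100$.} We solve \textsc{index} with $N=pg\ge n\kappa/(400\lambda)$. Alice views her input as a matrix $x\in\{0,1\}^{p\times g}$, feeds her edges to the algorithm, and sends its state. Bob holds $(y,z)\in[p]\times[g]$. He picks a uniformly random $t$-subset $Y\subseteq[p]$ containing $y$, feeds in his edges, and guesses $x_{yz}$ as in Lemma~\ref{lem:gadget}.

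The output coloring is determined by $x$, $Y$, $z$, and the algorithm's coins. Conditioned on all of these, $y$ is uniform in $Y$. So whenever the coloring is valid, Bob is right with conditional probability at least $1-(\lambda-1)/t\ge0.9$. His overall success probability is at least $\frac23\cdot0.9=0.6$, and Fact~\ref{fact:index} gives $S=\Omega(N)$.

\emph{Case 2: $\lambda>\kappa/100$.} Put $q=\kappa+\lambda\le101\lambda$. Build a random graph by joining each vertex $v\in[n]$ to an independent, uniformly random set of $\min\{\kappa,v-1\}$ smaller vertices. The natural order is a $\kappa$-ordering and the first $\kappa+1$ vertices form a clique, so the degeneracy is $\kappa$.

Fix a coloring with at most $q$ colors, and let $a_v$ count the smaller vertices with the same color as $v$. The probability that $v$ is joined to none of them is at most $(1-a_v/n)^\kappa$. (For $v\le\kappa+1$ it is zero unless $a_v=0$.) By Fact~\ref{fact:mono}, $\sum_va_v\ge n^2/(4q)$. So the coloring is proper with probability at most $e^{-u}$, where $u=n\kappa/(4q)\ge1/2$.

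Fix the algorithm's coins so that it succeeds on this random graph with probability at least $2/3$. It then has at most $2^S$ possible outputs, so $2^Se^{-u}\ge2/3$. Therefore $S\ge u\log e-\log(3/2)\ge u/4=\Omega(n\kappa/\lambda)$.
\end{proof}

\begin{corollary}\label{cor:stream}
For $1\le\lambda\le\kappa\le n/4$, the one-pass space complexity of $(\kappa+\lambda)$-coloring is $\tTheta(n\kappa/\lambda)$, in both insertion-only and dynamic streams. It is $\tO(n)$ if and only if $\lambda\ge\kappa/\polylog n$. For $1/n\le\eps\le1$, the complexity of coloring every $n$-vertex graph with $\max\{\kappa+1,(1+\eps)\kappa\}$ colors is $\tTheta(n/\eps)$.
\end{corollary}
\begin{proof}
Combine Theorems~\ref{thm:stream-ub} and~\ref{thm:stream-lb}. For the last lower bound, take $\kappa=\lfloor n/4\rfloor$ and $\lambda=\max\{1,\lfloor\eps\kappa\rfloor\}$, so that $\kappa/\lambda\ge\min\{\kappa,1/\eps\}=\Omega(1/\eps)$.
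\end{proof}

For instance, for any fixed $\gamma\in(0,1)$, a $(\kappa+\kappa^{1-\gamma})$-coloring requires $\Omega(n^{1+\gamma})$ bits in the worst case.

\subsection{Query Complexity Lower Bounds}

Throughout this section, $1\le\kappa\le n/4$ and $1\le\lambda\le n/100$. Let $h$ be the largest even integer that is at most $n-\kappa+1$. Then $h\ge3n/4$.

\begin{definition}\label{def:query}
The hard instance consists of a clique $A$ on $\kappa-1$ vertices, a set $B$ of $h$ vertices joined to all of $A$, a uniformly random perfect matching $M$ on $B$, and at most one isolated vertex. The adjacency lists of vertices in $A$ are in a fixed order. Those of vertices in $B$ are in independent, uniformly random orders.
\end{definition}

Every vertex of $B$ has degree $\kappa$, and $A$ together with an edge of $M$ is a $(\kappa+1)$-clique. So the degeneracy is exactly $\kappa$. A proper $(\kappa+\lambda)$-coloring uses at most $\lambda+1\le2\lambda$ colors on $B$.

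We describe the queries by a simpler game. For $v\in B$, let $\sigma(v)\in[\kappa]$ be the position of its matching partner in its list. These positions are uniform, and they are independent of each other and of $M$. A \emph{probe} asks either whether $\{u,v\}\in M$ or whether $\sigma(v)=j$. A positive answer is a \emph{hit}. After a hit, the player is told the matching edge concerned and the values of $\sigma$ at both of its ends, and these two vertices become \emph{exposed}. A negative answer reveals nothing further.

Each query can be simulated with at most one probe. Only pair queries inside $B$ and neighbor queries at $B$ have answers that depend on the instance. A new neighbor query at $v\in B$ that misses the partner returns a uniformly random vertex of $A$ not yet seen in the list of $v$, and the player can generate this with its own coins. No probe needs to involve an exposed vertex. By averaging over the coins, it suffices to study a deterministic player that makes at most $T$ probes, where
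\begin{equation}\label{eq:T}
T\le\min\Bigl\{\frac{h\kappa}{100},\ \frac{h^2}{128\lambda}\Bigr\}.
\end{equation}
Put $k=\lceil h/4\rceil$. Since $h$ is even, $h-2k+1\ge h/2\ge\kappa$.

\begin{lemma}\label{lem:hits}
The player gets $k$ or more hits with probability at most $1/8$.
\end{lemma}
\begin{proof}
Fix a set $P\subseteq[T]$ of size $k$. We bound the probability that the first $k$ hits occur exactly at the steps in $P$. Consider a second player that follows the first but performs only the probes at steps in $P$. It assumes that all other probes miss, and it stops at its own first miss. In the event under consideration, the second player gets $k$ hits.

Condition on its first $i<k$ probes being hits, and on what they revealed. The rest of $M$ is then a uniform perfect matching on $h-2i$ vertices, whose values of $\sigma$ are still uniform. So the next probe hits with probability at most $\max\{1/\kappa,\,1/(h-2i-1)\}=1/\kappa$. The event therefore has probability at most $\kappa^{-k}$. Summing over $P$ and using~\eqref{eq:T} gives
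\[
\binom Tk\kappa^{-k}\le\Bigl(\frac{eT}{k\kappa}\Bigr)^k\le\Bigl(\frac{4e}{100}\Bigr)^k\le\frac18 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:switch}
Conditioned on any complete transcript with fewer than $k$ hits, the player outputs a proper $(\kappa+\lambda)$-coloring with probability at most $1/2$.
\end{lemma}
\begin{proof}
Let $W\subseteq B$ be the set of unexposed vertices. Its size $w$ satisfies $w\ge h/2\ge32\lambda$. Let $Q$ be the set of probed pairs inside $W$. The transcript imposes one condition on $M$ and a separate condition on $\sigma$. By independence, the restriction of $M$ to $W$ is thus uniform among the perfect matchings of $W$ that avoid $Q$.

The transcript determines the output. We may assume that it uses at most $2\lambda$ colors on $W$, since otherwise it is invalid. By Fact~\ref{fact:mono}, at least $w^2/(8\lambda)$ pairs in $W$ are monochromatic. By~\eqref{eq:T}, $2|Q|\le h^2/(64\lambda)\le w^2/(16\lambda)$.

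Among the perfect matchings of $W$ that avoid $Q$, let $\cM_0$ consist of those with no monochromatic edge, and $\cM_1$ of those with one or two. It suffices to show that $|\cM_1|\ge|\cM_0|$.

Take a matching in $\cM_0$ and a monochromatic pair $\{u,v\}$. This pair is not in the matching; let $u'$ and $v'$ be the partners of $u$ and $v$. A \emph{switch} replaces the edges $\{u,u'\},\{v,v'\}$ by $\{u,v\},\{u',v'\}$. The result lies in $\cM_1$ unless one of the two new pairs is in $Q$. The map $\{u,v\}\mapsto\{u',v'\}$ is injective, so at most $2|Q|$ pairs $\{u,v\}$ are excluded. Each matching in $\cM_0$ therefore has at least $w^2/(16\lambda)$ switches into $\cM_1$.

Conversely, a switch is determined by the resulting matching, its monochromatic edge $\{u,v\}$ with $u<v$, and the vertex $u'$. So each matching in $\cM_1$ arises from at most $2w$ switches. Hence $|\cM_1|\ge|\cM_0|\cdot w/(32\lambda)\ge|\cM_0|$.
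\end{proof}

\begin{theorem}\label{thm:query-lb}
Let $1\le\kappa\le n/4$ and $1\le\lambda\le n/100$ be integers. Suppose a query algorithm, on every $n$-vertex graph of degeneracy $\kappa$, outputs a proper $(\kappa+\lambda)$-coloring with probability at least $2/3$. Then it makes $\Omega(\min\{n\kappa,\,n^2/\lambda\})$ queries in the worst case.
\end{theorem}
\begin{proof}
Suppose its number of queries $T$ satisfies~\eqref{eq:T}. By Lemmas~\ref{lem:hits} and~\ref{lem:switch}, it succeeds on the instance of Definition~\ref{def:query} with probability at most $1/8+1/2<2/3$. So~\eqref{eq:T} fails, and the bound follows from $h\ge3n/4$.
\end{proof}

\begin{corollary}
In the range of Theorem~\ref{thm:query-lb}, the query complexity of $(\kappa+\lambda)$-coloring is $\tTheta(\min\{n\kappa,\,n^2/\lambda\})$. For $1/n\le\eps\le1$, the query complexity of coloring every $n$-vertex graph with $\max\{\kappa+1,(1+\eps)\kappa\}$ colors is $\tTheta(n^{3/2}/\sqrt\eps)$.
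\end{corollary}
\begin{proof}
Combine Theorems~\ref{thm:query-ub} and~\ref{thm:query-lb}. For the last lower bound, let $n\ge10^4$ and take $\kappa=\lfloor\sqrt{n/\eps}/100\rfloor$ and $\lambda=\max\{1,\lfloor\eps\kappa\rfloor\}$. Then $1\le\lambda\le\kappa\le n/100$ and $\lambda\le\sqrt{\eps n}$, so both $n\kappa$ and $n^2/\lambda$ are $\Omega(n^{3/2}/\sqrt\eps)$.
\end{proof}

\end{document}
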